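# Finite models in every degree and a Tits alternative for Malcev completions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Papadima and Suciu asked when a space has a $q$-finite $q$-model and gave a necessary and sufficient condition for $q=1$. We extend their criterion to every $1\le q\le\infty$. They also showed that the maximal metabelian quotient of a very large group has no $1$-finite $1$-model. We strengthen this to a classification: a finitely generated solvable group, or more generally an elementary amenable group, has such a model if and only if its Malcev Lie algebra is finite-dimensional. The main step is a construction of free subgroups that survive in the Malcev completion. Finally, we show that the Papadima–Suciu and Budur–Wang obstructions together are not sufficient for any finite $q$.

## 1. Introduction

We work over $\mathbb C$. A map of commutative differential graded algebras (cdgas) is a *$q$-equivalence* if it is bijective on $H^{\le q}$ and injective on $H^{q+1}$. We write $\simeq_q$ for the equivalence relation these maps generate.

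A cdga $A$ is *$q$-finite* if $A^0=\mathbb C$ and $\sum_{i\le q}\dim A^i<\infty$. For $q=\infty$ we say *finite*. It is a *$q$-model* of a connected space $X$ if $A\simeq_q\Omega(X)$, where $\Omega(X)$ is Sullivan's algebra of forms. The $q$-minimal model is denoted $\mathcal M_q(X)$. The characteristic varieties are
$$\mathcal V^i_r(X)=\{\chi\in\operatorname{Hom}(\pi_1X,\mathbb C^\times):\dim H^i(X;\mathbb C_\chi)\ge r\}.$$

These notions apply to a group $G$ through $K(G,1)$. We write $\mathfrak m(G)$ for the Malcev Lie algebra, and $\overline G$ for the image of $G$ in $\exp\mathfrak m(G)$. Lower central series are denoted $\gamma_j$. In a pronilpotent Lie algebra, the terms of the lower central and derived series are always taken to be closed.

### 1.1. Previously known results

Papadima and Suciu [PS, Question 1.1] ask when a complex with finite $q$-skeleton has a $q$-finite $q$-model. They prove the following.

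* **[PS, Theorem 1.5]** A finitely generated group $G$ has a $1$-finite $1$-model if and only if $\mathfrak m(G)$ is the lower central series completion of a finitely presented Lie algebra.
* **[PS, Theorem 1.3]** Let $\pi$ be finitely generated and *very large*, meaning that it maps onto a non-abelian free group. Then $\pi/\pi''$ is not finitely presented and has no $1$-finite $1$-model.

For general $q$, a complex $X$ with finite $q$-skeleton and a $q$-finite $q$-model satisfies two necessary conditions.

* **(O1)** $b_i(\mathcal M_q(X))<\infty$ for $i\le q+1$ [PS, Theorem 1.2].
* **(O2)** For $i\le q$, every irreducible component of $\mathcal V^i_r(X)$ through $1$ is an algebraic subtorus. This is due to Budur and Wang [BW], building on [DP]; see [PS, Theorem 4.3].

These results are surveyed in [S1]. More recently, Suciu [S2] showed that a $1$-finite $1$-model computes the completed Alexander invariant. I know of no earlier necessary and sufficient condition for $q\ge2$, and of no earlier classification of the solvable, or even metabelian, groups with a $1$-finite $1$-model.

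There are related results in group theory. Suppose $G$ is finitely presented and maps onto $\mathbb Z$ with a kernel of infinite first Betti number. Then $G$ contains a non-abelian free group [BS], and is even large [Ho]. These theorems do not say that a free subgroup survives in $\overline G$, and they do not apply to $\overline G$ unless it is known to have a finiteness property of this kind.

Free subgroups of Golod–Shafarevich prounipotent groups were found by Kassabov [Ka]. Restrictions on solvable groups in the pro-$p$ and Kähler settings are due to Wilson [Wi] and to Arapura and Nori [AN].

### 1.2. New results

A *finite free dgl* is a differential graded Lie algebra $L=(\mathbb L(V),\partial)$, where $\mathbb L(V)$ is the free graded Lie algebra on a finite-dimensional space $V=V_0\oplus\dots\oplus V_r$ and $\partial$ has degree $-1$. It is not completed and need not be minimal. Let $C$ denote Chevalley–Eilenberg chains and $^\vee$ the graded dual. Put
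$$\widehat{\mathcal C}(L)=\varinjlim_n C(L/\gamma_nL)^\vee .$$
This is the cdga of continuous cochains on the lower central series completion of $L$.

**Theorem A.** *Let $1\le q\le\infty$. A connected space $X$ has a $q$-finite $q$-model if and only if $\Omega(X)\simeq_q\widehat{\mathcal C}(L)$ for some finite free dgl $L$. The generators of $L$ can then be taken in degrees at most $q$.*

The case $q=1$ is [PS, Theorem 1.5]; see Remark 2.4.

**Theorem B.** *Let $G$ be a finitely generated group with $b_2(\mathcal M_1(G))<\infty$. (This holds, for instance, if $b_2(G)<\infty$.) Suppose there is an epimorphism $\varphi\colon G\to\mathbb Z$ with $b_1(\ker\varphi)=\infty$. Then:*

1. *$\overline G$, and hence $G$, contains a non-abelian free group.*
2. *$\mathfrak m=\mathfrak m(G)$ contains a free pronilpotent Lie algebra of rank two.*
3. *There is $\theta>1$ such that $\dim\mathfrak m/\gamma_j\mathfrak m\ge\theta^j$ for all large $j$.*

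**Theorem C.** *Let $G$ be a finitely generated group which has a $1$-finite $1$-model, or which just satisfies (O1) and (O2) for $q=1$. Then either every solvable quotient of $\mathfrak m(G)$ by a closed ideal is finite-dimensional, or the hypotheses and conclusions of Theorem B hold for $G$.*

Recall that the *Chen ranks* of $\pi$ are the ranks of the lower central quotients of $\pi/\pi''$.

**Corollary D.**

1. *For a finitely generated elementary amenable group $G$, the following are equivalent:*
   * *$G$ has a $1$-finite $1$-model;*
   * *$G$ satisfies (O1) and (O2) for $q=1$;*
   * *$\dim\mathfrak m(G)<\infty$.*
2. *Let $\pi$ be finitely generated and let $k\ge2$. The derived quotient $\pi/\pi^{(k)}$ has a $1$-finite $1$-model if and only if almost all Chen ranks of $\pi$ vanish.*
3. *Suppose a finitely generated group $G$ maps onto $\mathbb Z\wr\mathbb Z$ and has no non-abelian free subgroup. Then $b_2(\mathcal M_1(G))=\infty$. Hence $b_2(G)=\infty$, and $G$ has neither a finite presentation nor a $1$-finite $1$-model.*

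If $\pi$ is very large and $N\subseteq\pi''$ is normal, then $\pi/N$ maps onto $\mathbb Z\wr\mathbb Z$. So part 3 applies whenever $\pi/N$ is amenable or satisfies a nontrivial law. The case $N=\pi''$ is [PS, Theorem 1.3].

By part 1, conditions (O1) and (O2) are sufficient for elementary amenable groups when $q=1$. In general they are not sufficient.

**Theorem E.** *For every $1\le q<\infty$ there is a finite complex which satisfies (O1) and (O2) in all degrees but has no $q$-finite $q$-model. For $q\ge2$ it has fundamental group $\mathbb Z^3$ and has a $(q-1)$-finite $(q-1)$-model.*

## 2. Proof of Theorem A

This section is valid over any field of characteristic zero. The "only if" direction uses Quillen's standard bar–cobar adjunction. The "if" direction uses a truncation by weight. Such truncations are familiar for Adams graded algebras [LPWZ]. Here the differential need not preserve any weight grading, so we construct a weight that it does not increase.

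Let $L=(\mathbb L(V),\partial)$ be a finite free dgl with $V=V_{\le r}$. Choose $N\ge1$ such that $\partial V$ is spanned by sums of brackets of length at most $N$.

The dg coalgebra $C(L)=\bigwedge(sL)$ has differential $d_\beta+d_\partial$, where $d_\beta$ comes from the bracket and $d_\partial$ from $\partial$. Write
$$C(L)=\bigoplus_{\ell,e\ge0}C_{\ell,e}.$$
Here $\ell$ is the total number of letters from $V$ in a monomial, and $e$ is the sum of their degrees in $V$. The following properties are immediate.

* For each $\ell$, the space $C_{\ell,*}$ is finite-dimensional. Also $C_{0,*}=\mathbb C$ and $C_{1,*}=sV$.
* The coproduct and $d_\beta$ preserve the bigrading.
* The other part of the differential satisfies
$$d_\partial C_{\ell,e}\subseteq\bigoplus_{k=0}^{N-1}C_{\ell+k,\,e-1}.\tag{1}$$

We give $sV$ its differential as the quotient complex $C_{\ge1,*}/C_{\ge2,*}$.

**Lemma 2.1.** *Let $Y$ be a subquotient complex of $C(L)$ which is a finite sum of spaces $C_{\ell,e}$ with $\ell\ge2$. Then $Y$ is acyclic.*

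*Proof.* The complex $(C(L),d_\beta)$ computes the homology of a free graded Lie algebra. This is $\operatorname{Tor}^{T(V)}(\mathbb C,\mathbb C)=\mathbb C\oplus sV$. Hence $(C_{\ell,e},d_\beta)$ is acyclic for $\ell\ge2$.

By (1), the filtration of $Y$ by $e$ is a finite filtration by subcomplexes, and the differential on its graded pieces is $d_\beta$. ∎

**Lemma 2.2.** *The inclusion $\mathbb C\oplus(sV)^\vee\to\widehat{\mathcal C}(L)$ is a quasi-isomorphism of complexes.*

*Proof.* The quotient $C(L/\gamma_nL)$ inherits the bigrading and is finite-dimensional in each homological degree. The kernel of $C(L)\to C(L/\gamma_nL)$ lies in $C_{\ge n,*}$. These two facts show that
$$\widehat{\mathcal C}(L)=\bigoplus_\ell C_{\ell,*}^\vee\subseteq C(L)^\vee .$$

By (1), the subspaces $E_\ell=\bigoplus_{k\le\ell}C_{k,*}^\vee$ are subcomplexes. They exhaust $\widehat{\mathcal C}(L)$, and $E_\ell/E_{\ell-1}$ is acyclic for $\ell\ge2$ by Lemma 2.1. So the inclusion of $E_1$ is a quasi-isomorphism. ∎

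**Proposition 2.3.**

1. *For every finite free dgl $L$, there is a quasi-isomorphism from $\widehat{\mathcal C}(L)$ to a finite cdga.*
2. *For every finite cdga $A$, there are a finite free dgl $L_A$ on $V=s^{-1}(A^{>0})^\vee$ and a quasi-isomorphism $\widehat{\mathcal C}(L_A)\to A$, both natural in $A$.*

*Proof.* (1) Give $C_{\ell,e}$ the weight $\ell+(N-1)e$. Let $D$ be the sum of the $C_{\ell,e}$ of weight at most $1+(N-1)r$. Then $D$ is finite-dimensional and contains $\mathbb C\oplus sV$.

Weights are non-negative and the coproduct preserves total weight, so $D$ is a subcoalgebra. By formula (1) the differential does not increase weight, so $D$ is a subcomplex. Since $sL$ lies in positive degrees, $D^\vee$ is connected. Thus $D^\vee$ is a finite cdga, and restriction $\widehat{\mathcal C}(L)\to D^\vee$ is a cdga map.

The kernel of the projection $D\to\mathbb C\oplus sV$ is acyclic by Lemma 2.1. Hence the composite
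$$\mathbb C\oplus(sV)^\vee\to\widehat{\mathcal C}(L)\to D^\vee$$
is a quasi-isomorphism. The first map is one by Lemma 2.2, so the second is one too.

(2) The dg coalgebra $A^\vee$ is conilpotent, because $A$ is connected. Let $L_A$ be its cobar construction. This is $\mathbb L(V)$, with the linear and quadratic parts of $\partial$ dual to the differential and the product of $A$.

The unit of the bar–cobar adjunction ([Qu, Appendix B], [LV, §11.3]) is a natural dg coalgebra map $\eta\colon A^\vee\to C(L_A)$. Its component in $sL_A$ is the identification $(A^{>0})^\vee=sV$. The dual of $\eta$ restricts to a cdga map $\widehat{\mathcal C}(L_A)\to A$, which carries $\mathbb C\oplus(sV)^\vee$ isomorphically onto $A$. By Lemma 2.2 it is a quasi-isomorphism. ∎

*Proof of Theorem A.* If $\Omega(X)\simeq_q\widehat{\mathcal C}(L)$, then Proposition 2.3(1) gives a finite $q$-model.

Conversely, let $A$ be a $q$-finite $q$-model. If $q<\infty$, replace $A$ by the sub-cdga of $A/A^{>q+1}$ generated by the elements of degree at most $q$. This is a finite $q$-model concentrated in degrees at most $q+1$ [PS, Lemma 2.2]. Now apply Proposition 2.3(2). ∎

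**Remark 2.4.** The Lie algebras $\mathfrak h=H_0(L)$, for $L$ a finite free dgl, are exactly the finitely presented ones. The kernel of $C(L/\gamma_nL)\to C(\mathfrak h/\gamma_n\mathfrak h)$ has no homology in degrees at most $1$. So $\widehat{\mathcal C}(\mathfrak h)\to\widehat{\mathcal C}(L)$ is a $1$-equivalence. By Sullivan's duality between $\mathcal M_1(G)$ and $\mathfrak m(G)$, Theorem A for $q=1$ is therefore [PS, Theorem 1.5].

## 3. Proof of Theorem B

We use the following standard facts about a finitely generated group $G$; see [Qu, Appendix A] and [PS, §3.1].

* $\mathcal M_1(G)$ determines $\mathfrak m(G)$, and $\operatorname{gr}\mathfrak m(G)=\operatorname{gr}(G)\otimes\mathbb C$.
* Every homomorphism from $G$ to a prounipotent group $\exp\mathfrak g$ is induced by a unique continuous map $\mathfrak m(G)\to\mathfrak g$. This map is onto if the image of $G$ is Zariski dense.

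We will construct a representation of a finitely presented cover of $G$ in which a free subgroup is visible. We then show that this representation is separated by its finite-dimensional unipotent quotients, so that it descends to $\overline G$.

### Step 1. A finitely presented cover

**Lemma 3.1.** *If $G$ is finitely generated and $b_2(\mathcal M_1(G))<\infty$, there is an epimorphism $\Gamma\to G$ from a finitely presented group which induces an isomorphism $\mathfrak m(\Gamma)\to\mathfrak m(G)$. In particular $\overline\Gamma=\overline G$.*

*Proof.* Write $G=\langle S\mid r_1,r_2,\dots\rangle$ with $S$ finite, and put $\Gamma_j=\langle S\mid r_1,\dots,r_j\rangle$. Homology commutes with direct limits. So $H^1(G)\to H^1(\Gamma_j)$ is bijective for large $j$, and $H^2(G)=\varprojlim H^2(\Gamma_j)$.

The finite-dimensional subspace $H^2(\mathcal M_1(G))\subseteq H^2(G)$ therefore injects into $H^2(\Gamma_j)$ for large $j$. For such a group $\Gamma=\Gamma_j$, the composite $\mathcal M_1(G)\to\Omega(G)\to\Omega(\Gamma)$ is a $1$-equivalence.

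It follows that $\mathfrak m(\Gamma)\cong\mathfrak m(G)$. The natural surjection $\mathfrak m(\Gamma)\to\mathfrak m(G)$ is then bijective modulo each $\gamma_n$, by comparing dimensions. Hence it is bijective. ∎

Fix such a $\Gamma$.

### Step 2. A cocycle

Let $K=\ker\varphi$, and choose $\tau\in G$ with $\varphi(\tau)=1$. Conjugation by $\tau$ makes $H_1(K;\mathbb C)$ a finitely generated module over the principal ideal domain $\mathbb C[t^{\pm1}]$. This module is infinite-dimensional, so it has a nonzero homomorphism $f$ to $\mathbb C[t^{\pm1}]$.

Define $c(k\tau^a)=f([k])$ for $k\in K$ and $a\in\mathbb Z$. Then
$$c(xy)=c(x)+t^{\varphi(x)}c(y),\qquad c(\tau)=0 .$$
Choose $g\in K$ with $u:=c(g)\ne0$. Pull $\varphi$ and $c$ back to $\Gamma$, and lift $\tau$ and $g$ to $\Gamma$, keeping the same names.

### Step 3. A representation of $\Gamma$

This step is a linear version of an idea of Baumslag and Pride [BP]: finitely many relators involve only a bounded range of conjugates by powers of $\tau$.

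Choose a finite presentation of $\Gamma$ as a monoid, with all relations of the form $s_1\cdots s_l=1$. We take the generating set to be closed under inversion and to contain $\tau$ and $g$. We include all the relations $ss^{-1}=1$.

For each relation put $v_k=t^{\varphi(s_1\cdots s_{k-1})}c(s_k)$. The cocycle identity gives $v_1+\dots+v_l=0$. Choose an integer $n\ge0$ such that all exponents of $t$, in all the $v_k$ of all the relations, lie in a single interval of length $n$. Because of the relation $gg^{-1}=1$, this interval contains the exponents of $u$.

Consider the associative algebra
$$R=\mathbb C\langle y_a:a\in\mathbb Z\rangle\big/(y_ay_b:|a-b|\le n)=\bigoplus_{m\ge0}R_m .$$
The words $y_{a_1}\cdots y_{a_m}$ with all $|a_i-a_{i+1}|>n$ form a basis of $R_m$. Let $\sigma$ be the automorphism $y_a\mapsto y_{a+1}$.

Identify $\mathbb C[t^{\pm1}]$ with $R_1$ by $t^a\mapsto y_a$, and let $R$ act on itself by left multiplication. For each generator $s$ put
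$$\rho(s)=(1+c(s))\,\sigma^{\varphi(s)}\in\operatorname{End}_{\mathbb C}(R).$$
By the choice of $n$, all products $v_kv_{k'}$ vanish in $R$. So for each relation,
$$\rho(s_1)\cdots\rho(s_l)=(1+v_1)\cdots(1+v_l)=1+\sum_kv_k=1 .$$
Thus $\rho$ is a representation of $\Gamma$. It satisfies $\rho(\tau)=\sigma$ and $\rho(g)=1+u$, and $u^2=0$.

### Step 4. The representation descends to $\overline G$

Let $P(x)=\prod_{|j|\le n}(x-j)$, a polynomial of degree $2n+1$. Define a linear map $\iota\colon R_m\to\mathbb C[[z_1,\dots,z_m]]$ by
$$\iota(y_{a_1}\cdots y_{a_m})=\prod_{i=1}^{m-1}P(a_i-a_{i+1})\cdot e^{a_1z_1+\dots+a_mz_m},$$
and put $\iota(1)=1$. The right side vanishes exactly for the words that are zero in $R$. Distinct exponentials are linearly independent, so $\iota$ is injective.

For $x\in R_m$ with $m\ge1$, one checks on words that
$$\iota(\sigma x)=e^{z_1+\dots+z_m}\,\iota(x),\tag{2}$$
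$$\iota(y_ax)=P\Big(\frac{\partial}{\partial z_1}-\frac{\partial}{\partial z_2}\Big)\Big[e^{az_1}\,\iota(x)(z_2,\dots,z_{m+1})\Big].\tag{3}$$

Let $\operatorname{ord}$ denote the order of vanishing at the origin, with $\operatorname{ord}0=\infty$. For $x\in R_m$ set
$$\nu(x)=\operatorname{ord}\iota(x)+(2n+2)m,$$
and define
$$F^j=\bigoplus_m\{x\in R_m:\nu(x)\ge j\}.$$
Then $F^0=R$ and $\bigcap_jF^j=0$. Each $F^j$ has finite codimension: it contains $R_m$ for large $m$, and in every other $R_m$ it is defined by the vanishing of finitely many Taylor coefficients.

By (2), the operator $\sigma-1$ raises $\nu$ by at least $1$. By (3), multiplication by $y_a$ lowers the order by at most $2n+1$ and raises $m$ by $1$. So it also raises $\nu$ by at least $1$. Both statements are clear on $R_0$. Therefore
$$(\rho(h)-1)F^j\subseteq F^{j+1}\qquad\text{for all }h\in\Gamma.\tag{4}$$

Each $R/F^j$ is thus a finite-dimensional unipotent representation of $\Gamma$. By Lemma 3.1 it comes from a representation of $\mathfrak m=\mathfrak m(G)$, and by (4) the ideal $\gamma_j\mathfrak m$ acts on it as zero. Since $\bigcap_jF^j=0$, the representation $\rho$ factors through $\overline\Gamma=\overline G$.

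### Step 5. A free subgroup

Let $M=2n+1$. For $i\in\mathbb Z$ put $g_i=\tau^{iM}g\tau^{-iM}$ and $u_i=\sigma^{iM}(u)$. Then $u_i^2=0$, and $\rho(g_i^k)=1+ku_i$ for all $k\in\mathbb Z$.

If $i\ne i'$, every index occurring in $u_i$ differs by more than $n$ from every index occurring in $u_{i'}$. Hence:

$(*)$ *The products $u_{i_1}\cdots u_{i_m}$ with no two adjacent indices equal are linearly independent in $R$.*

Indeed, each such product is nonzero, and different products involve disjoint sets of basis words.

We now argue as in Magnus's embedding of a free group. Apply a reduced word $g_{i_1}^{k_1}\cdots g_{i_m}^{k_m}$, with $m\ge1$, to $1\in R$. The component of the result in $R_m$ is $k_1\cdots k_m\,u_{i_1}\cdots u_{i_m}\ne0$. So the $g_i$ freely generate a free subgroup of $\overline G$. This proves part 1.

### Step 6. A free Lie subalgebra, and growth

The element $\xi_i=\log g_i\in\mathfrak m$ acts on $R/F^j$ as $\log(1+u_i)=u_i$. Put $a=[\xi_0,\xi_1]$ and $b=[\xi_2,\xi_3]$. These act as
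$$\alpha=u_0u_1-u_1u_0,\qquad\beta=u_2u_3-u_3u_2 .$$

Expand a word in $\alpha$ and $\beta$. The term obtained by substituting $\alpha\mapsto u_0u_1$ and $\beta\mapsto u_2u_3$ has coefficient $1$ and has no equal adjacent indices. It occurs in the expansion of no other word. By $(*)$, the elements $\alpha$ and $\beta$ generate a free associative algebra.

Let $E$ be the set of indices occurring in $u_0,\dots,u_3$, so that $|E|\le4n+4$. By the Vandermonde determinant, the span of the functions $e^{pz}$, $p\in E$, maps isomorphically onto $\mathbb C[z]/(z^{|E|})$. Taking tensor powers, a nonzero combination of the functions $e^{p_1z_1+\dots+p_mz_m}$ with all $p_i\in E$ has order at most $(4n+3)m$.

Let $w_d$ be a nonzero homogeneous noncommutative polynomial of degree $d$. Then $w_d(\alpha,\beta)$ is a nonzero element of $R_{2d}$, and so
$$\nu(w_d(\alpha,\beta))\le\kappa d,\qquad\text{where }\kappa=12n+10.\tag{5}$$

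Now let $w$ be an element of the free pronilpotent Lie algebra on two letters, with a nonzero homogeneous component $w_d$. The quotient $R/F^{\kappa d+1}$ is graded by word length. The component of $w(a,b)\cdot1$ in length $2d$ is the class of $w_d(\alpha,\beta)$, which is nonzero by (5). Therefore
$$w(a,b)\notin\gamma_{\kappa d+1}\mathfrak m .$$
In particular $w\mapsto w(a,b)$ is injective, which proves part 2.

It also follows that the degree $d$ part of the free Lie algebra of rank two embeds in $\mathfrak m/\gamma_{\kappa d+1}\mathfrak m$. By Witt's formula its dimension is asymptotic to $2^d/d$. This proves part 3, for any $1<\theta<2^{1/\kappa}$. ∎

## 4. Solvable and elementary amenable groups

Call a pronilpotent Lie algebra $\mathfrak g$ *small* if $\dim\mathfrak g/\mathfrak g^{(j)}<\infty$ for all $j$. The next lemma shows that it suffices to check $j=2$. Its last step uses characteristic zero.

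**Lemma 4.1.** *If $\mathfrak g$ is pronilpotent and $\dim\mathfrak g/\mathfrak g''<\infty$, then $\mathfrak g$ is small.*

*Proof.* Suppose that $j\ge2$ and that $\mathfrak n=\mathfrak g/\mathfrak g^{(j)}$ is finite-dimensional, and hence nilpotent. We show that the $\mathfrak n$-module $W=\mathfrak g^{(j)}/\mathfrak g^{(j+1)}$ is finite-dimensional.

The ideal $\mathfrak a=\mathfrak g^{(j-1)}/\mathfrak g^{(j)}$ of $\mathfrak n$ is abelian. It lies in $[\mathfrak n,\mathfrak n]$ because $j\ge2$. Lifts of a basis of $\mathfrak a$ generate $\mathfrak g^{(j-1)}$ topologically. Their pairwise brackets therefore generate $W$ over the completed symmetric algebra $\mathcal O=\mathbb C[[\mathfrak a]]$. So $W$ is a Noetherian $\mathcal O$-module.

Suppose $\dim W=\infty$. Divide $W$ by a submodule which is maximal among the $\mathfrak n$-stable $\mathcal O$-submodules of infinite codimension. We may then assume that every nonzero $\mathfrak n$-stable $\mathcal O$-submodule of $W$ has finite codimension.

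The action of $\mathfrak a$ on $W$ is nonzero, since $W$ is finitely generated over $\mathcal O$ and infinite-dimensional. A nonzero ideal of a nilpotent Lie algebra meets the centre. Applying this to the image of $\mathfrak n$ in $\operatorname{End}(W)$, we find $z\in\mathfrak a$ whose action is nonzero and commutes with that of $\mathfrak n$.

Then $zW$ is a nonzero $\mathfrak n$-stable submodule, so $\dim W/zW<\infty$. Also $\bigcap_iz^iW=0$ by Krull's intersection theorem. By the complete form of Nakayama's lemma, $W$ is finitely generated over $\mathbb C[[z]]$. Its rank $p$ is positive, since $\dim W=\infty$.

The Lie algebra $\mathfrak n$ acts $\mathbb C((z))$-linearly on the $p$-dimensional space $W[z^{-1}]$. Since $z\in[\mathfrak n,\mathfrak n]$, its trace is zero. But it acts as the scalar $z$, so its trace is $pz\ne0$. This is a contradiction. ∎

The next lemma is a standard property of Alexander invariants. We include the proof.

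**Lemma 4.2.** *Let $G$ be finitely generated and let $\mathfrak m=\mathfrak m(G)$.*

1. *If almost all Chen ranks of $G$ vanish, then $\dim\mathfrak m/\mathfrak m''<\infty$.*
2. *If $\mathcal V^1_1(G)$ has no positive-dimensional component through $1$, then almost all Chen ranks of $G$ vanish.*

*Proof.* (1) The hypothesis says that $\mathfrak m(G/G'')$ is finite-dimensional. The map $G\to\exp(\mathfrak m/\mathfrak m'')$ has dense metabelian image. So $\mathfrak m/\mathfrak m''$ is a quotient of $\mathfrak m(G/G'')$.

(2) Let $B=H_1(G';\mathbb C)$. This is a finitely generated module over $\mathbb C[G_{ab}]$, whose augmentation ideal we denote by $I$. For $\chi\ne1$ we have $H^*(G_{ab};\mathbb C_\chi)=0$. The inflation–restriction sequence then gives
$$H^1(G;\mathbb C_\chi)=\operatorname{Hom}_{G_{ab}}(B,\mathbb C_\chi).$$
So the support of $B$ agrees with $\mathcal V^1_1(G)$ away from $1$.

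By hypothesis, the localization of $B$ at $I$ therefore has finite length. Thus $I^jB/I^{j+1}B=0$ for large $j$. The dimension of this quotient is the Chen rank in degree $j+2$. ∎

*Proof of Theorem C.* Suppose $\mathfrak m(G)$ is not small. By Lemmas 4.1 and 4.2, the variety $\mathcal V^1_1(G)$ has a positive-dimensional component through $1$. By (O2) this component is a subtorus. So for some epimorphism $\varphi\colon G\to\mathbb Z$ it contains all the characters $\chi_\lambda(x)=\lambda^{\varphi(x)}$, with $\lambda\in\mathbb C^\times$.

For $\lambda\ne1$, inflation–restriction gives
$$0\ne H^1(G;\mathbb C_{\chi_\lambda})=\operatorname{Hom}_{\mathbb C[t^{\pm1}]}\big(H_1(\ker\varphi;\mathbb C),\,\mathbb C[t^{\pm1}]/(t-\lambda)\big).$$
This holds for infinitely many $\lambda$, so $b_1(\ker\varphi)=\infty$. Condition (O1) is the remaining hypothesis of Theorem B. ∎

**Lemma 4.3.** *Let $\mathfrak g$ be small. If an elementary amenable group has a homomorphism to $\exp\mathfrak g$ with Zariski dense image, then $\dim\mathfrak g<\infty$.*

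*Proof.* Let $\mathcal P$ be the class of groups for which this conclusion holds, for every small $\mathfrak g$ and every homomorphism with dense image. Finite groups and abelian groups lie in $\mathcal P$, since for them $\mathfrak g'=0$. By Chou [Ch], the elementary amenable groups form the smallest class that contains these groups and is closed under directed unions and extensions. We check that $\mathcal P$ has both closure properties.

A subgroup of $\exp\mathfrak g$ is dense exactly when its image spans the finite-dimensional space $\mathfrak g/\mathfrak g'$. So if a directed union has dense image, one of its members does. Hence $\mathcal P$ is closed under directed unions.

Now let $H\to\exp\mathfrak g$ have dense image, and let $N\trianglelefteq H$ with $N$ and $H/N$ in $\mathcal P$. The closure of the image of $N$ is $\exp\mathfrak k$ for a closed ideal $\mathfrak k$. The quotient $\mathfrak g/\mathfrak k$ is small, and $H/N$ has dense image in its group. So $\mathfrak g/\mathfrak k$ is finite-dimensional and nilpotent, and $\mathfrak k\supseteq\mathfrak g^{(i)}$ for some $i$.

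Then $\mathfrak k^{(j)}\supseteq\mathfrak g^{(i+j)}$ for all $j$, so $\mathfrak k$ is small. Since $N\in\mathcal P$, the ideal $\mathfrak k$ is finite-dimensional. Hence so is $\mathfrak g$. ∎

*Proof of Corollary D.* (1) A $1$-finite $1$-model implies (O1) and (O2). Assume these two conditions. An amenable group has no non-abelian free subgroup, so $\mathfrak m(G)$ is small by Theorem C. It is finite-dimensional by Lemma 4.3. Finally, if $\dim\mathfrak m(G)<\infty$, then $\mathcal M_1(G)=C(\mathfrak m(G))^\vee$ is itself a finite $1$-model.

(2) The group $G=\pi/\pi^{(k)}$ has the same Chen ranks as $\pi$. If it has a $1$-finite $1$-model, then $\dim\mathfrak m(G)<\infty$ by part 1, so almost all Chen ranks vanish. Conversely, if almost all of them vanish, then $\mathfrak m(G)$ is small by Lemmas 4.2(1) and 4.1. It is also solvable, so it is finite-dimensional, and part 1 applies.

(3) The kernel of $G\to\mathbb Z\wr\mathbb Z\to\mathbb Z$ maps onto a free abelian group of infinite rank. Theorem B therefore forces $b_2(\mathcal M_1(G))=\infty$. The other claims follow from the injection $H^2(\mathcal M_1(G))\to H^2(G)$ and from (O1). ∎

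## 5. Proof of Theorem E

Let $X$ be a finite connected complex such that $H_1(X;\mathbb Z)$ is free abelian with basis $t_1,\dots,t_b$. Put
$$\Lambda=\mathbb C[t_1^{\pm1},\dots,t_b^{\pm1}],\qquad S=\mathbb C[x_1,\dots,x_b],\qquad\widehat S=\mathbb C[[x_1,\dots,x_b]].$$
The map $t_i\mapsto e^{x_i}$ identifies $\widehat S$ with the completion of $\Lambda$ at the augmentation ideal. So $\widehat S$ is flat over both $\Lambda$ and $S$. Let $X^{ab}$ be the maximal abelian cover, and put
$$\widehat B_q(X)=H_q(X^{ab};\mathbb C)\otimes_\Lambda\widehat S.$$

The proof of the next lemma follows the comparison method of Dimca and Papadima [DP]. For $q=1$ the lemma also follows from [S2].

**Lemma 5.1.** *If $X$ has a $q$-finite $q$-model, where $q<\infty$, then the annihilator of $\widehat B_q(X)$ in $\widehat S$ is generated by polynomials in the $x_i$.*

*Proof.* Replace $X$ by a homotopy equivalent smooth manifold, and let $\Omega$ be its de Rham algebra. There are $q$-equivalences $A\leftarrow\mathcal M_q(X)\to\Omega$ with $A$ finite. Choose closed elements $\omega_i\in\mathcal M_q(X)^1$ dual to the $t_i$, and put $\omega=\sum\omega_i\otimes x_i$.

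Let $S_j=S/(x_1,\dots,x_b)^j$. For each of the three cdgas $\mathcal E$ above, form the complex of $S$-modules $(\mathcal E\otimes S_j^\vee,\,d+\omega)$.

The module $S_j^\vee$ has a finite filtration on whose quotients the $x_i$ act as zero. So the cones of the two comparison maps are iterated extensions of the untwisted cones, which have no cohomology in degrees at most $q$. The three complexes therefore have isomorphic $H^q$, compatibly in $j$.

For $\mathcal E=\Omega$ we have the de Rham complex of a flat bundle with monodromy $e^{\pm x_i}$. After changing the sign of $\omega$ if necessary, its $H^q$ is dual to $H_q(C_*(X^{ab})\otimes_\Lambda S_j)$, where $C_*(X^{ab})$ is the cellular chain complex of the cover of the original finite complex.

For $\mathcal E=A$ the complex is dual to $Q_*\otimes_SS_j$, where $Q_*=A^\vee\otimes S$ is a complex of finitely generated free $S$-modules.

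Now dualize and take the inverse limit over $j$. This limit commutes with homology, because both towers of chain complexes consist of finite-dimensional spaces. By flatness we obtain
$$\widehat B_q(X)\cong H_q(Q_*)\otimes_S\widehat S .$$
Annihilators of finitely generated modules commute with flat base change. The lemma follows. ∎

To construct the examples, consider the $\mathbb Z^3$-module
$$U=\mathbb Z[t_1^{\pm1},t_2^{\pm1},t_3^{\pm1}]/(f_1,f_2),\qquad f_1=(t_3-1)^2,\quad f_2=t_2-1-t_1(t_3-1).$$
Thus $U\cong\mathbb Z[t_1^{\pm1}][\varepsilon]/(\varepsilon^2)$, with $t_3=1+\varepsilon$ and $t_2=1+t_1\varepsilon$.

**The complexes for $q\ge2$.** Attach two $(q+1)$-cells to $T^3\vee S^q$ along
$$f_1,f_2\in\pi_q(T^3\vee S^q)=\mathbb Z[\mathbb Z^3].$$
The resulting complex $X$ has fundamental group $\mathbb Z^3$, and $H_q(X^{ab};\mathbb Z)=U$. The retraction $X\to T^3$ induces a $(q-1)$-equivalence of cdgas. So the exterior algebra $H^*(T^3)$ is a finite $(q-1)$-model of $X$.

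**The complex for $q=1$.** Let $G=U\rtimes\mathbb Z^3$. Finitely generated metabelian groups satisfy the maximal condition on normal subgroups [Ha]. So there is a finitely presented group $\Gamma$ with $\Gamma/\Gamma''\cong G$. Let $X$ be a finite presentation complex of $\Gamma$.

Here $H_1(X;\mathbb Z)=\mathbb Z^4$. Moreover $H_1(X^{ab};\mathbb Z)=G'=IU$, where $I$ is the augmentation ideal of $\mathbb Z[\mathbb Z^3]$. The fourth generator $t_4$, the class of $1\in U$, acts trivially on this module. Since $U\cong(t_1-1)U\subseteq IU\subseteq U$, the modules $IU$ and $U$ have the same annihilator.

**Conditions (O1) and (O2) hold.** Condition (O1) holds for every finite complex, because $H^i(\mathcal M_k(X))$ injects into $H^i(X)$ for $i\le k+1$.

For (O2), let $T$ be the one-dimensional subtorus defined by $t_i=1$ for all $i\ge2$. Outside $T$ the twisted Betti numbers of $X$ are constant.

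* If $q=1$, then $b_0=b_1=0$ outside $T$, because $IU$ is supported on $T$. So $b_2$ equals the Euler characteristic.
* If $q\ge2$, the twisted chain complex outside $T$ is the sum of the acyclic complex of $T^3$ and a surjection $\mathbb C^2\to\mathbb C$ in degrees $q+1$ and $q$.

Each $\mathcal V^i_r(X)$ is therefore either the whole character torus or a closed subset of $T$. A component through $1$ must be $\{1\}$, $T$, or the whole torus. So (O2) holds in all degrees.

**There is no $q$-finite $q$-model.** In all cases the annihilator of $\widehat B_q(X)$ is the kernel of
$$\psi\colon\widehat S\to\mathbb C[[s]][\varepsilon]/(\varepsilon^2),\qquad x_1\mapsto s,\quad x_2\mapsto e^s\varepsilon,\quad x_3\mapsto\varepsilon,\quad x_4\mapsto0 .$$
The variable $x_4$ is absent when $q\ge2$. For a polynomial $p$,
$$\psi(p)=p(s,0)+\Big(e^s\frac{\partial p}{\partial x_2}(s,0)+\frac{\partial p}{\partial x_3}(s,0)\Big)\varepsilon .$$
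Since $e^s$ is not a rational function, $\psi(p)=0$ forces $p\in(x_2,x_3)^2+(x_4)$.

But $x_2-e^{x_1}x_3$ lies in $\ker\psi$ and not in that ideal of $\widehat S$. So $\ker\psi$ is not generated by polynomials. By Lemma 5.1, $X$ has no $q$-finite $q$-model. ∎

## 6. What remains open

Like its case $q=1$, Theorem A is a structural criterion and does not give an algorithm.

Theorem C does not determine whether $G$ contains a free subgroup when $\mathfrak m(G)$ is small but infinite-dimensional. In particular, I do not know whether Corollary D(1) holds for all amenable groups.

## References

[AN] D. Arapura, M. Nori, *Solvable fundamental groups of algebraic varieties and Kähler manifolds*, Compositio Math. 116 (1999).

[BP] B. Baumslag, S. J. Pride, *Groups with two more generators than relators*, J. London Math. Soc. 17 (1978).

[BS] R. Bieri, R. Strebel, *Almost finitely presented soluble groups*, Comment. Math. Helv. 53 (1978).

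[BW] N. Budur, B. Wang, *Cohomology jump loci of quasi-compact Kähler manifolds*, Pure Appl. Math. Q. 16 (2020).

[Ch] C. Chou, *Elementary amenable groups*, Illinois J. Math. 24 (1980).

[DP] A. Dimca, S. Papadima, *Non-abelian cohomology jump loci from an analytic viewpoint*, Commun. Contemp. Math. 16 (2014).

[Ha] P. Hall, *Finiteness conditions for soluble groups*, Proc. London Math. Soc. 4 (1954).

[Ho] J. Howie, *Free subgroups in groups of small deficiency*, J. Group Theory 1 (1998).

[Ka] M. Kassabov, *On pro-unipotent groups satisfying the Golod–Shafarevich condition*, Proc. Amer. Math. Soc. 131 (2003).

[LPWZ] D.-M. Lu, J. H. Palmieri, Q.-S. Wu, J. J. Zhang, *Koszul equivalences in $A_\infty$-algebras*, arXiv:0710.5492.

[LV] J.-L. Loday, B. Vallette, *Algebraic Operads*, Springer, 2012.

[PS] S. Papadima, A. I. Suciu, *Infinitesimal finiteness obstructions*, J. London Math. Soc. 99 (2019); arXiv:1711.07085.

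[Qu] D. Quillen, *Rational homotopy theory*, Ann. of Math. 90 (1969).

[S1] A. I. Suciu, *Formality and finiteness in rational homotopy theory*, EMS Surv. Math. Sci. 10 (2023); arXiv:2210.08310.

[S2] A. I. Suciu, *Koszul modules, holonomy Lie algebras, and resonance of groups and CDGAs*, arXiv:2604.24986 (2026).

[Wi] J. S. Wilson, *Finite presentations of pro-$p$ groups and discrete groups*, Invent. Math. 105 (1991).
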